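# A short proof of Wheeler's multiple integral formulae for SU(3) scalar products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler expressed the scalar product of an on-shell and an off-shell Bethe vector in an SU(3)-invariant model as a multiple integral of a Slavnov-type determinant. We prove both of his formulae directly from the RTT relation. The proof uses no sum formula, highest coefficient, Izergin determinant or norm formula. We also correct an overall sign in the second formula.

## 1. Introduction

**Previous results.** Wheeler [1] evaluates a matrix element of the transfer matrix in two ways and takes a residue at a Bethe root. This gives a recursion between scalar products in different models, which he solves. Galleas [2] used related functional equations in rank one. Wheeler's proof imports three substantial results.

1. The action of the transfer matrix on off-shell vectors, due to Belliard, Pakuliak, Ragoucy and Slavnov [3]. Their proof uses expansions of Bethe vectors in Izergin determinants, multiple exchange relations and an induction.
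2. Reshetikhin's formula for the off-shell scalar product as a sum over partitions of four sets, together with the residues of its highest coefficient [4].
3. Slavnov's determinant for SU(2) [5].

These inputs have since been reproved separately. The first follows by the zero-mode method from two basic actions, which are obtained from Drinfeld currents or taken as a definition [6, 7]. The second follows from a coproduct formula and recursions for the highest coefficient [8]. The third has short proofs by Belliard and Slavnov [9] and by Liashyk [10]. Liashyk acts with several transfer matrices and compares derivatives of vacuum eigenvalues, using the Gaudin–Korepin norm formula. He remarks, without details, that this extends to $\mathfrak{gl}_3$. I know of no earlier proof of Wheeler's formulae that avoids the second input.

**What is new.** We give a complete proof that assumes none of the three inputs.

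- The sum formula and the highest coefficient are eliminated. They are replaced by three elementary relations for the one-particle vector $T_{23}(w)|0\rangle$ (Section 4).
- The transfer matrix action follows from two partial fraction expansions (Section 3).
- The integral is read off from $m$ successive actions of the transfer matrix in one model, with the dual vector fixed (Section 6).

Several ideas are borrowed. Acting in two ways at a Bethe root is Wheeler's idea, and comparing derivatives is Liashyk's. Treating a one-particle vector as a new vacuum goes back to Korepin's work in rank one [11]. Section 3 starts from the usual nested Bethe ansatz computation [12], and Section 5 condenses the argument of [9].

## 2. Statement

Put
$$g(x,y)=\frac1{x-y},\qquad h(x,y)=x-y+1,\qquad f=gh=1+g .$$
A set in an argument of $f$, $g$ or $h$ means a product over that set. Write $\overrightarrow\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $\overleftarrow\Delta(x)=\prod_{i<j}(x_j-x_i)$.

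Let $R(x,y)=1+g(x,y)P$, where $P$ is the flip of $\mathbb C^3\otimes\mathbb C^3$. A *model* is a $3\times3$ operator matrix $T(z)$ with $R_{12}(x,y)T_1(x)T_2(y)=T_2(y)T_1(x)R_{12}(x,y)$. Equivalently,
$$\begin{aligned}[T_{ij}(x),T_{kl}(y)]&=g(x,y)\big(T_{kj}(y)T_{il}(x)-T_{kj}(x)T_{il}(y)\big)\\&=g(x,y)\big(T_{il}(x)T_{kj}(y)-T_{il}(y)T_{kj}(x)\big).\end{aligned}\tag{1}$$
It has vacua with $\langle0|0\rangle=1$ and
$$T_{ij}(z)|0\rangle=\delta_{ij}a_i(z)|0\rangle,\qquad \langle0|T_{ji}(z)=\delta_{ij}a_i(z)\langle0|\qquad(i\ge j).$$
We divide $T$ by $a_2$, so that the vacuum eigenvalues are $r_1,1,r_3$. The transfer matrix is $t(z)=\operatorname{tr}T(z)$. Parameters are always taken where $T$ is holomorphic, and no two of them differ by $1$.

**Bethe vectors.** Let $X=(\xi_1,\dots,\xi_\ell)$ and $|Y|=m$. Using copies $0,1,\dots,\ell$ of $\mathbb C^3$, put
$$\mathbb T=T_1(\xi_1)\cdots T_\ell(\xi_\ell),\qquad L(z)=R_{0\ell}(z,\xi_\ell)\cdots R_{01}(z,\xi_1),\qquad M(z)=T_0(z)L(z).$$
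Entries of $L$ and $M$ refer to the space $0$. Write $|2^\ell\rangle=|2\rangle^{\otimes\ell}$, and similarly $\langle1^\ell|$. Define
$$b(X;Y)=\langle1^\ell|\,\mathbb T\prod_{y\in Y}M_{23}(y)\,|2^\ell\rangle,\qquad B(X;Y)=\frac{b(X;Y)|0\rangle}{f(Y,X)},\qquad C(X;Y)=\frac{\langle0|b(X;Y)^{t}}{f(Y,X)} .$$
Here the superscript $t$ denotes the anti-automorphism $T_{ij}\mapsto T_{ji}$ of (1).

On vectors with no auxiliary index $1$, the block $(M_{ij})_{i,j\ge2}$ is the second-level monodromy matrix of the nested Bethe ansatz. Thus $B$ and $C$ are the renormalized vectors of [1]. They remain regular when $X$ and $Y$ overlap, because $R(y,x)/f(y,x)$ is regular at $x=y$.

**Bethe equations.** Set
$$\Lambda(z|X,Y)=r_1(z)f(X,z)+f(z,X)f(Y,z)+r_3(z)f(z,Y),$$
$$\beta_1(x|X,Y)=1+\frac{r_1(x)}{f(Y,x)}\prod_{s\in X}\frac{s-x+1}{s-x-1},\qquad \beta_3(y|X,Y)=1+\frac{r_3(y)}{f(y,X)}\prod_{s\in Y}\frac{y-s+1}{y-s-1}.$$
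A pair of sets $(\lambda,\mu)$ is *on-shell* if $\beta_1(\lambda_i|\lambda,\mu)=\beta_3(\mu_j|\lambda,\mu)=0$ for all $i,j$.

**The integrand.** Let $\lambda,u$ have $\ell$ elements and $\mu,v$ have $m$ elements. In [1], $(\lambda,\mu,u,v)$ is called $(\bar\lambda^B,\bar\mu^B,\bar\lambda^C,\bar\mu^C)$. Put
$$S^{(1)}_j(w)=g(\lambda_j,w)\Big(\frac{r_1(w)}{f(\mu,w)}\prod_{k\ne j}(\lambda_k-w+1)-\prod_{k\ne j}(\lambda_k-w-1)\Big),$$
$$S^{(3)}_j(w)=g(\mu_j,w)\Big(\prod_{k\ne j}(\mu_k-w+1)-\frac{r_3(w)}{f(w,\lambda)}\prod_{k\ne j}(\mu_k-w-1)\Big),$$
$$K_z(x,y|X,Y)=g(x,y)h(x,X)h(Y,y)\big[(y-z)\beta_3(y|X,Y)-(x-z)\beta_1(x|X,Y)\big].$$
For $n$-tuples $z,x,y$, let
$$X^k=u\oplus z_{<k}\ominus x_{<k},\qquad Y^k=v\oplus z_{<k}\ominus y_{<k}.$$
In a product over such a set, $\oplus$ means multiplication by the corresponding factors and $\ominus$ means division. Finally, put
$$\Pi_z=\prod_{k=1}^nK_{z_k}(x_k,y_k|X^k,Y^k)\,g(x_k,z_{\le k})\,g(z_{\le k},y_k)\,\frac{dx_k}{2\pi i}\frac{dy_k}{2\pi i}.$$

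**Theorem (Wheeler).** *Let $(\lambda,\mu)$ be on-shell, and let the points of $\lambda,\mu,u,v$ be distinct. Then $\mathcal S=C(\lambda;\mu)B(u;v)$ satisfies*
$$\mathcal S=\oint\frac{\overleftarrow\Delta(y)\,g(v,y)}{g(x,\mu)}\,\frac{\det_{w\in(u,\mu)}\big(S^{(1)}_1(w),\dots,S^{(1)}_\ell(w),g(x_1,w),\dots,g(x_m,w)\big)}{\overrightarrow\Delta(\lambda)\,\overleftarrow\Delta(u,\mu)}\;\Pi_\mu,\tag{2}$$
$$\mathcal S=(-1)^\ell\oint\frac{\overrightarrow\Delta(x)\,g(x,u)}{g(\lambda,y)}\,\frac{\det_{w\in(v,\lambda)}\big(S^{(3)}_1(w),\dots,S^{(3)}_m(w),g(y_1,w),\dots,g(y_\ell,w)\big)}{\overleftarrow\Delta(\mu)\,\overrightarrow\Delta(v,\lambda)}\;\Pi_\lambda.\tag{3}$$
*The contours are unions of small counterclockwise circles. In (2), $x_k$ encircles $u\cup\mu_{\le k}$ and $y_k$ encircles $v$. In (3), $x_k$ encircles $u$ and $y_k$ encircles $v\cup\lambda_{\le k}$.*

These are identities of rational functions in the parameters and the values $r_1(u_i),r_3(v_j)$. Non-generic parameters are reached by continuity.

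**The sign in (3).** The arXiv text of [1] exchanges both the row blocks and the column blocks in (3), which leaves the determinant unchanged. It also omits the factor $(-1)^\ell$, which is needed. For $\ell=1$ and $m=0$, relation (1) gives $\mathcal S=(r_1(u)-1)/(\lambda-u)$, whereas the integral equals $(1-r_1(u))/(\lambda-u)$.

## 3. The action of the transfer matrix

The second form of (1) shows, by induction on the number of factors, that
$$T_{i1}(z)=\delta_{i1}r_1(z)\quad\text{on the space generated from }|0\rangle\text{ by the }T_{kl}\text{ with }k,l\ge2.\tag{4}$$
Let $\bar L(z)=R_{01}(\xi_1,z)\cdots R_{0\ell}(\xi_\ell,z)$, a scalar multiple of $L(z)^{-1}$. The RTT relation gives
$$L(z)T_0(z)\mathbb T=\mathbb T\,T_0(z)L(z),\qquad T_0(z)\mathbb T\bar L(z)=\bar L(z)\mathbb T\,T_0(z).\tag{5}$$

**Permutations.** The $M_{23}(y)$ commute, since $M$ satisfies the RTT relation. Exchanging $\xi_i$ and $\xi_{i+1}$ conjugates $\mathbb T,L,\bar L$ by $P_{i,i+1}R_{i,i+1}(\xi_i,\xi_{i+1})/f(\xi_i,\xi_{i+1})$. This operator fixes $\langle1^\ell|$ and $|2^\ell\rangle$. So any expression $\langle1^\ell|\cdots|2^\ell\rangle$ built from these matrices is symmetric in $X$.

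**Reflection.** By (1), $T^\sigma_{ij}(z)=T_{4-j,4-i}(-z)$ is a model, with $r_1^\sigma(z)=r_3(-z)$ and $r_3^\sigma(z)=r_1(-z)$. Give each $y\in Y$ its own auxiliary space, and let $\mathbb R$ be the ordered product of the $L(y)$. By (5),
$$b(X;Y)=\langle1^\ell2^m|\mathbb T_X\mathbb T_Y\mathbb R|2^\ell3^m\rangle=\langle1^\ell2^m|\mathbb R\,\mathbb T_Y\mathbb T_X|2^\ell3^m\rangle .$$
Transposition of all auxiliary spaces in the antidiagonal fixes each $R$ and reverses their order. Also $R(-x,-y)=R(y,x)$. This transposition therefore turns the first expression for $(T^\sigma,-Y,-X)$ into the second for $(T,X,Y)$. Hence
$$B^\sigma(-Y;-X)=B(X;Y),\qquad C^\sigma(-Y;-X)=C(X;Y).\tag{6}$$

**Lemma 1.** *For $z\notin X\cup Y$,*
$$t(z)B(X;Y)=\Lambda(z|X,Y)B(X;Y)+\sum_{x,y}\omega_z(x,y|X,Y)\,B(X^+;Y^+).\tag{7}$$
*The sum is over $x\in X\cup z$ and $y\in Y\cup z$, not both equal to $z$. Here*
$$X^+=(X\cup z)\setminus x,\qquad Y^+=(Y\cup z)\setminus y,\qquad \omega_z=-K_z(x,y|X,Y)\,g(x,X^+)\,g(Y^+,y).$$
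*The sets $X$ and $Y$ may overlap. The coefficients contain values of $r_1,r_3$, but no derivatives.*

*Proof.* Assume first that the parameters are generic. Write $X'=X\setminus x$ and $Y'=Y\setminus y$, and suppress the arguments $X,Y$ of $\beta_1,\beta_3$. The claimed coefficients are
$$\omega_z=\begin{cases}g(z,y)f(z,X)f(Y',y)\beta_3(y),&x=z,\\ g(x,z)f(Y,z)f(x,X')\beta_1(x),&y=z,\\ g(y,x)f(x,X')f(Y',y)\,[g(y,z)\beta_1(x)-g(x,z)\beta_3(y)],&\text{otherwise.}\end{cases}\tag{8}$$
In a term indexed by $x\in X$ we order $X$ so that $\xi_1=x$. The matrices $\mathbb T',L',\bar L',M'$ are then those built from $X'$ on the spaces $2,\dots,\ell$. Put
$$\Phi=\Phi(X;Y)=\prod_{y\in Y}M_{23}(y)\,|0\rangle\otimes|2^\ell\rangle,\qquad \tau(z)=r_1(z)f(X,z)+M_{22}(z)+M_{33}(z).$$

*Step 1: partial fractions in $z$.* Each factor $R$ keeps or swaps two indices, and no index $1$ occurs in $\Phi$. Hence, for $j,k\ge2$,
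$$\langle1^\ell|L_{kj}=\delta_{kj}\langle1^\ell|,\qquad\langle1^\ell|\bar L_{11}=f(X,z)\langle1^\ell|,\qquad\bar L_{11}\Phi=\Phi .$$
Take the $(2,2)$ and $(3,3)$ entries of the first relation in (5), and the $(1,1)$ entry of the second. Place them between $\langle1^\ell|$ and $\Phi$, use (4), and add:
$$t(z)\langle1^\ell|\mathbb T\Phi=\langle1^\ell|\mathbb T\tau(z)\Phi-\sum_{k=2,3}T_{1k}(z)c_k(z),\qquad c_k(z)=\langle1^\ell|\big(L_{k1}(z)\mathbb T+\mathbb T\bar L_{k1}(z)\big)\Phi .$$
The vector $c_k(z)$ is symmetric in $X$ and rational in $z$. It has at most simple poles, at the points of $X$, and vanishes at infinity.

At $z=x=\xi_1$, the residues of $L$ and $\bar L$ are $P_{01}L_1'(x)$ and $-P_{01}\bar L'(x)$. Here $L_1'$ is $L'$ with the space $1$ in place of the space $0$. Move $P_{01}$ to the left, and apply (4) and the relations (5) for $X'$. This gives
$$\operatorname*{Res}_{z=x}c_k=\langle k\,1^{\ell-1}|\mathbb T'\big(T_1(x)L_1'(x)-r_1(x)f(X',x)\big)\Phi=\langle k\,1^{\ell-1}|\mathbb T'\operatorname*{Res}_{w=x}\tau(w)\Phi,$$
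where the last step uses $\operatorname{tr}_0(A_0P_{01})=A_1$. Therefore
$$t(z)\langle1^\ell|\mathbb T\Phi=\langle1^\ell|\mathbb T\tau(z)\Phi+\sum_{x\in X}g(x,z)\langle1^\ell|T_1(z)\mathbb T'\operatorname*{Res}_{w=x}\tau(w)\Phi.\tag{9}$$

The same computation for $2\times2$ matrices gives the ordinary algebraic Bethe ansatz formula. Apply it to $(M_{ij})_{i,j\ge2}$, whose vacuum eigenvalues are $f(w,X)$ and $r_3(w)$:
$$\tau(w)\Phi=\Lambda(w|X,Y)\Phi+\sum_{y\in Y}g(w,y)f(y,X)f(Y',y)\beta_3(y)\,\Phi(X;Y'\cup w).\tag{10}$$
After division by $f(Y,X)$, the first term of (9) thus gives $\Lambda B$ and the first line of (8).

*Step 2: partial fractions in $x$.* We claim that
$$\Phi(X;Y)=|2\rangle\otimes\Phi(X';Y)+\sum_{y\in Y}g(y,x)\Psi_y,\qquad\Psi_y=f(y,X')f(Y',y)\,|3\rangle\otimes\Phi(X';Y').\tag{11}$$
Let $e_{ij}$ be the matrix units in the space $1$. On vectors without the index $1$,
$$M_{23}(y)=M'_{23}(y)\big(1+g(y,x)e_{33}\big)+g(y,x)M'_{22}(y)e_{32}.$$
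So $\Phi$ is rational in $x$, has simple poles at $Y$, and tends to $|2\rangle\otimes\Phi(X';Y)$ at infinity. To find the pole at $y$, let $M_{23}(y)$ act first. Its singular part turns $|2\rangle$ into $g(y,x)f(y,X')|3\rangle$. Each remaining $M_{23}(s)$ then acts as $f(s,x)M'_{23}(s)$. This proves (11).

Now take the residue of (10) at $w=x$, using (11) for $\Phi(X;Y'\cup w)$:
$$\operatorname*{Res}_{w=x}\tau(w)\Phi=f(x,X')f(Y,x)\Big[\beta_1(x)\Phi-\sum_yg(y,x)\beta_3(y)\Psi_y\Big].$$
Again by (11),
$$\Phi=\Phi\big((z,X');Y\big)+(x-z)\sum_yg(y,x)g(y,z)\Psi_y .$$
The operator $\langle1^\ell|T_1(z)\mathbb T'/f(Y,X')$ sends
$$\Phi\big((z,X');Y\big)\mapsto f(Y,z)B(X'\cup z;Y),\qquad\Psi_y\mapsto f(Y',y)\,T_{13}(z)B(X';Y').$$
Dividing (11) by $f(Y,X)$ and letting $x,y\to z$ shows that $T_{13}(z)B(X';Y')=B(X'\cup z;Y'\cup z)$. Substitution in (9) now gives the last two lines of (8).

Finally, for $x\in X$ and $y\in Y$, both $\beta_1(x)-1$ and $\beta_3(y)-1$ contain the factor $y-x$. So this factor divides the bracket in $K_z$ and cancels the pole of $g(x,y)$. Thus (7) extends to overlapping sets without producing derivatives. ∎

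For an on-shell pair all the coefficients (8) vanish. Transposing Lemma 1 gives
$$C(\lambda;\mu)\,t(z)=\Lambda(z|\lambda,\mu)\,C(\lambda;\mu).\tag{12}$$

## 4. Dependence on the vacuum eigenvalues

Consider a word in the entries of $T$ with distinct arguments. The first form of (1) moves any row index to the right end of the word. The second moves any column index to the left end. Apply this to the largest index in the word. We get a combination of words that end with some $T_{ij}$, $i\ge j$, or begin with some $T_{ij}$, $i\le j$. That letter acts on the vacuum by a scalar, and we repeat. We call this procedure *reduction*.

Reduction expresses a vacuum expectation as a polynomial in the values of $r_1,r_3$, with rational coefficients that do not depend on the model. If some arguments coincide, separate them by multiples of $\varepsilon$ and take the constant term in $\varepsilon$. The result is a universal polynomial in finitely many Taylor coefficients of $r_1,r_3$.

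These Taylor coefficients are independent variables. To see this, take a product of $N$ matrices $(z\delta_{ij}+E_{ji})$, acting on $N$ Verma modules of $\mathfrak{gl}_3$. Its eigenvalues $a_1,a_2,a_3$ can be any monic polynomials of degree $N$, so Hermite interpolation applies. We may therefore differentiate an identity valid in all models with respect to $r_3'(w)$. This remains true on-shell, because the Bethe equations fix only values of $r_1,r_3$.

Write $S(\lambda,\mu|X,Y)=C(\lambda;\mu)B(X;Y)$. In the next lemma the points of $\lambda,\mu$ are distinct but need not be on-shell. The sets $X,Y$ may overlap them and each other.

**Lemma 2.**

(a) *$S(\lambda,\mu|X,Y)$ contains no derivative of $r_3$ at $w$ unless $w\in Y$.*

(b) *Let $w\in\mu\cap Y$, $\mu'=\mu\setminus w$ and $Y'=Y\setminus w$. Up to terms containing no derivative of $r_3$ at $w$,*
$$S(\lambda,\mu|X,Y)=r_3'(w)\,f(w,\mu')f(w,Y')\,\tilde S(\lambda,\mu'|X,Y').$$
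*Here $\tilde S$ is computed with $\tilde r_1(s)=r_1(s)/f(w,s)$ and $\tilde r_3(s)=r_3(s)f(s,w)/f(w,s)$.*

*Proof.* Let $w\in Y$, and suppose at first that all other arguments are distinct and different from $w$. Put $|w\rangle=T_{23}(w)|0\rangle$. Call a vector *negligible* if it has the form $(W_1+r_3(w)W_2)|0\rangle$, where $W_1,W_2$ involve $T,r_1,r_3$ only at the other arguments.

We have
$$M_{23}(w)|0\rangle\otimes|2^\ell\rangle=|w\rangle\otimes|2^\ell\rangle+|0\rangle\otimes L_{23}(w)|2^\ell\rangle,$$
and therefore
$$b(X;Y)|0\rangle=b(X;Y')|w\rangle+\text{negligible}.\tag{13}$$
By (1),
$$\begin{aligned}T_{22}(s)|w\rangle&=f(w,s)|w\rangle+g(s,w)T_{23}(s)|0\rangle,\\T_{33}(s)|w\rangle&=r_3(s)f(s,w)|w\rangle-g(s,w)r_3(w)T_{23}(s)|0\rangle,\\T_{32}(s)|w\rangle&=g(s,w)\big(r_3(s)-r_3(w)\big)|0\rangle.\end{aligned}\tag{14}$$
Together with (4), this says that $|w\rangle$ is a vacuum modulo negligible vectors, with eigenvalues
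$$r_1(s),\qquad f(w,s),\qquad r_3(s)f(s,w).\tag{15}$$

(a) Use (13) and reduce the words standing between $\langle0|$ and $|w\rangle$. This leaves multiples of $\langle0|w\rangle=0$ and pairings of $\langle0|$ with negligible vectors. So $S$ does not contain $r_1(w)$ for $w\in Y$. By the reflection (6), it does not contain $r_3(x)$ for $x\in X$. Now move $X,Y$ to arbitrary positions, keeping $\lambda,\mu$ fixed. Derivatives of $r_3$ can then appear only at points of $Y$.

(b) First let $w\in\mu\cap Y$ be the only coincidence, and put $\langle w|=\langle0|T_{32}(w)$. Use (13), (14) and their transposes, and reduce the words between $\langle w|$ and $|w\rangle$. A term with a negligible vector on either side has distinct arguments, so it contains no derivatives.

What remains is $\langle w|w\rangle$ times the vacuum expectation of $b(\lambda;\mu')^t\,b(X;Y')$ for the eigenvalues (15). By (14), $\langle w|w\rangle=r_3'(w)$. The expectation equals
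$$f(w,\lambda)f(w,\mu')f(w,X)f(w,Y')\,f(\mu',\lambda)f(Y',X)\,\tilde S .$$
Dividing by $f(\mu,\lambda)f(Y,X)$ gives the formula.

Now move $X,Y'$ to arbitrary positions. The main term is regular, because $\tilde r_1,\tilde r_3$ are regular at $w$. By the proof of (a), neither $S$ nor $\tilde S$ contains $r_3(x)$ for $x\in X$. No point of $Y'$ tends to $w$. So no further derivative of $r_3$ at $w$ appears. ∎

Put $\partial_k=\partial/\partial r_3'(\mu_k)$ and $\kappa_k=f(\mu_k,\mu\setminus\mu_k)$. Applying (b) $m$ times gives
$$\partial_1\cdots\partial_m\,S(\lambda,\mu|X,\mu)=\kappa_1\cdots\kappa_m\;S(\lambda,\emptyset|X,\emptyset)\Big|_{r_1\to r_1/f(\mu,\cdot)}.\tag{16}$$
Indeed, if $\mu_j$ is removed before $\mu_k$, the pair contributes $f(\mu_j,\mu_k)^2$ from the prefactor and $f(\mu_k,\mu_j)/f(\mu_j,\mu_k)$ from $\tilde r_3'(\mu_k)$.

## 5. The case $m=0$

For $X=(\xi_1,\dots,\xi_\ell)$ put
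$$D(X)=\frac{\det\big(S_j^{(1)}(\xi_i)\big)}{\overrightarrow\Delta(\lambda)\,\overleftarrow\Delta(X)} .$$

**Lemma 3 (Slavnov's formula).** *If $m=0$ and $\lambda$ is on-shell, then $\varphi(X)=S(\lambda,\emptyset|X,\emptyset)$ equals $D(X)$.*

*Proof.* We first compare the coefficients of $\prod_jr_1'(\lambda_j)$ at $X=\lambda$. In $D(\lambda)$ only the diagonal entries contain derivatives, namely $-r_1'(\lambda_j)\prod_{k\ne j}h(\lambda_k,\lambda_j)$. So the coefficient is $(-1)^\ell\prod_{j\ne k}f(\lambda_k,\lambda_j)\ne0$. The reflection of (16), in the case $\lambda=X=\emptyset$, gives the same coefficient for $\varphi(\lambda)$. It remains to show that $\varphi/D$ is constant.

For a polynomial $Q$ put
$$(\mathcal DQ)(w)=r_1(w)Q(w-1)+Q(w+1)-\big(r_1(w)f(\lambda,w)+f(w,\lambda)\big)Q(w).$$
Let $Z=X\cup z$ consist of $\ell+1$ generic points. Pairing (7) with (12) gives exactly
$$\sum_{w\in Z}g(w,Z\setminus w)\,\varphi(Z\setminus w)\,(\mathcal DQ)(w)=0\qquad\text{for }Q(w)=\prod_{x\in X}(w-x).$$
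As $z$ runs through $Z$, these $Q$ span all polynomials of degree at most $\ell$. So we may take $Q(w)=\prod_{k\ne j}(\lambda_k-w)$, for which $\mathcal DQ=-S_j^{(1)}$. Thus
$$\sum_{w\in Z}g(w,Z\setminus w)\,\varphi(Z\setminus w)\,S^{(1)}_j(w)=0,\qquad j=1,\dots,\ell .$$
The same equations hold with $D$ in place of $\varphi$, since they then expand a determinant with two equal columns. The system has rank $\ell$ because $D\not\equiv0$. Hence $\varphi/D$ takes the same value on all the sets $Z\setminus w$. It therefore depends on none of the independent variables $\xi_i,r_1(\xi_i)$. ∎

## 6. Proof of the theorem

**Differentiating the eigenvalue equation.** Let
$$\varphi_k(X;Y)=\partial_1\cdots\partial_k\,S(\lambda,\mu|X,Y),$$
so that $\mathcal S=\varphi_0(u;v)$. Take $X\subset u\cup\mu_{<k}$ and $Y\subset v\cup\mu_{<k}$. At $z=\mu_k$, equations (7) and (12) give
$$\big[\Lambda(\mu_k|\lambda,\mu)-\Lambda(\mu_k|X,Y)\big]\varphi_0(X;Y)=\sum_{x,y}\omega_{\mu_k}(x,y|X,Y)\,\varphi_0(X^+;Y^+).$$
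By the Bethe equations, $\Lambda(z|\lambda,\mu)$ is regular at $\mu_k$. Its value there is $\kappa_kr_3'(\mu_k)$ plus terms without derivatives. No other coefficient contains a derivative, and $\partial_k\varphi_0(X;Y)=0$ by Lemma 2(a). Applying $\partial_1\cdots\partial_k$ gives
$$\kappa_k\,\varphi_{k-1}(X;Y)=\sum_{x,y}\omega_{\mu_k}(x,y|X,Y)\,\varphi_k(X^+;Y^+).$$
By Lemma 2(a) again, a term vanishes unless $Y^+\supset\mu_{\le k}$. This forces $y\in v$.

Use this identity for $k=1,\dots,m$, starting from $(u,v)$. At the end $Y=\mu$. With $r_1$ replaced by $r_1/f(\mu,\cdot)$, the set $\lambda$ satisfies the Bethe equations for $m=0$. So (16) and Lemma 3 give $\varphi_m(X;\mu)=\kappa_1\cdots\kappa_mD(X)$. The $\kappa_k$ cancel, and
$$\mathcal S=\sum D(X^{m+1})\prod_{k=1}^m\Big(-K_{\mu_k}(x_k,y_k|X^k,Y^k)\,g(x_k,X^{k+1})\,g(Y^{k+1},y_k)\Big).\tag{17}$$
The sum is over distinct $x_1,\dots,x_m$ with $x_k\in u\cup\mu_{\le k}$, and over all orderings $y$ of $v$.

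**Formula (2).** Inside the contours, the only poles are the simple poles of $g(v,y)$ and of the columns $g(x_k,w)$. A residue vanishes if two of the $x_k$, or two of the $y_k$, coincide. So the residues have the same index set as (17). At such a point,
$$\operatorname{Res}\ \overleftarrow\Delta(y)\,g(v,y)=(-1)^m\prod_{k<j}g(y_k,y_j).$$
Reorder $(u,\mu)$ as $(X^{m+1},x_1,\dots,x_m)$ in both the determinant and the Vandermonde product. Then
$$\operatorname{Res}\ \frac{\det(\cdots)}{\overrightarrow\Delta(\lambda)\overleftarrow\Delta(u,\mu)}=D(X^{m+1})\,g(x,X^{m+1})\prod_{k<j}g(x_j,x_k).$$
Since $g(y_k,y_j)g(x_j,x_k)=g(y_j,y_k)g(x_k,x_j)$, the full residue is
$$D(X^{m+1})\prod_{k=1}^m(-K_{\mu_k})\Big[g(x_k,X^{m+1})\prod_{j>k}\frac{g(x_k,x_j)}{g(x_k,\mu_j)}\Big]\Big[g(\mu_{\le k},y_k)\prod_{j>k}g(y_j,y_k)\Big].$$
We have $X^{k+1}=X^{m+1}\oplus x_{>k}\ominus\mu_{>k}$ and $Y^{k+1}=\mu_{\le k}\cup y_{>k}$. So the two brackets are $g(x_k,X^{k+1})$ and $g(Y^{k+1},y_k)$. The residue is the corresponding term of (17), which proves (2).

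**Formula (3).** By (6), we may compute $\mathcal S$ by applying (2) to $T^\sigma$, with $(\lambda,\mu,u,v)$ replaced by $(-\mu,-\lambda,-v,-u)$. Substitute $(x_k,y_k)\to(-y_k,-x_k)$.

The functions $f,g,h$ are unchanged when their arguments are negated and swapped, and $\beta_1,\beta_3$ are exchanged. Thus the contours, the prefactors and $\Pi$ become those of (3). Each of the first $m$ columns becomes $(-1)^{m-1}S^{(3)}_j(w)$, which gives no sign in total. Each of the last $\ell$ columns becomes $-g(y_k,w)$, which gives the factor $(-1)^\ell$. ∎
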